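\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathrm e}
\newcommand{\Leb}{\operatorname{Leb}}

\title{A Short Proof of the Size Theorem\\ for a Long-Range Schelling-Type Spin System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schelling model with Glauber dynamics on a large two-dimensional torus, with square neighborhoods of $N$ nodes and intolerance $\tau$. The Size Theorem of Omidvar and Franceschetti states that, for $\tau\ne1/2$ between about $0.488$ and $0.512$, with high probability the largest monochromatic ball containing a given node ends up with a size exponential in $N$. Their proof goes through first passage percolation, a martingale concentration bound and a shape theorem. We give a self-contained proof that uses only Hoeffding's inequality, binomial estimates and two comparisons with explicit barriers. It covers their whole interval of $\tau$ and improves both exponents. It applies to Poisson clocks, to all waiting-time laws that are new better than used, and to all their laws if an interrupted clock is never redrawn. It does not apply to redrawn clocks whose law is not new better than used, a case that their statement also allows.
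\end{abstract}

\noindent\textbf{MSC:} 60K35, 82C22.\quad
\textbf{Keywords:} Schelling segregation, threshold growth, nucleation, Wulff construction.

\section{Introduction}

\subsection{Background}
In the version of Schelling's model~\cite{Sch} studied here, every node of a large torus carries a particle whose state, $+$ or $-$, is chosen by a fair coin. A particle is unstable if fewer than a fraction $\tau$ of the $N=(2w+1)^2$ particles in the square of radius $w$ around it share its state. If flipping would make it stable, it flips after a random waiting time. For $\tau\neq1/2$ and large $w$, almost no particle can flip at the start. For $\tau$ near $1/2$, however, rare biased patches grow until they meet. The question is how large the resulting monochromatic regions are.

\subsection{Prior work}
In one dimension, Brandt et al.~\cite{BIKK} found regions of polynomial size at $\tau=1/2$, and Barmpalias et al.~\cite{BEL1} found regions of exponential size for $0.36<\tau<1/2$. Holden and Sheffield~\cite{HS} studied scaling limits at $\tau=1/2$.

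In two dimensions, Immorlica et al.~\cite{IKLZ} proved that the \emph{expected} size is exponential in $N$ for $\tau$ slightly below $1/2$, and Omidvar and Franceschetti~\cite{OF1} widened this interval. Bounds that hold with high probability are the content of the Size Theorem of~\cite{OF2}. That paper adapts Kesten's concentration bound for first passage percolation, derives a shape theorem with fluctuations of order about $\sqrt t$, and uses it to decide a race between the two states. The sequel~\cite{OF3} reaches $0.433<\tau<0.567$ by building on the same shape theorem.

\subsection{Contribution}
We show that the race can be decided without any fluctuation estimate. Growth starts from exponentially rare \emph{seeds}. With probability close to one, the seed nearest to a given node is closer than every rival by a fixed small percentage. It is therefore enough to know the speed of a front up to a fixed small percentage. Since $N$ is large, the law of large numbers in a single neighborhood gives this speed explicitly.

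Two points of~\cite{OF2} are not recovered. First, we need a condition on the clocks, called (C) below. It holds for Poisson clocks, that is, for the Schelling and Glauber dynamics proper, and in the other cases of Lemma~\ref{lem:clock}. It does not hold for every law allowed in~\cite{OF2}; see Remark~\ref{rem:gap}. Second, we prove that the probability tends to one, which is how ``with high probability'' is defined in~\cite{OF2}, but we do not obtain the rate $1-o(w^{-2})$ mentioned there. The shape theorem of~\cite{OF2} is neither used nor reproved.

\subsection{Additional related work}
Several ingredients come from earlier work, although we prove everything we use. The race between the two states, the ring-by-ring ignition of a slightly over-biased node, the persistence of large discs and the four-quadrant upper bound are from~\cite{IKLZ}. Running the race from the nearest seed, in a norm adapted to the growth, is from~\cite{OF2}. Gravner and Griffeath developed the Wulff construction for threshold growth, the role of convexity in it (``quasi-additivity''), comparison with smoothed shapes, and the Voronoi picture of competing nuclei~\cite{GG93,GG97,GG06}. For a deterministic waiting time, our Lemma~\ref{lem:convex} amounts to the convexity of the floating bodies of a square, a case of a theorem of Meyer and Reisner~\cite{MR}. Lemma~\ref{lem:seed} is an elementary substitute for regularity theorems like those of Bohman~\cite{Boh} and Bohman and Gravner~\cite{BG}.

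Section~\ref{sec:model} gives the model and the results. Section~\ref{sec:prelim} analyzes the seeds, Section~\ref{sec:speed} bounds the speed of growth, and Section~\ref{sec:proof} proves the Size Theorem.

\section{Model and Main Results}\label{sec:model}

\subsection{Notational Conventions}
We write $\cN_r(x)=\{y:\|y-x\|_\infty\le r\}$, $\cN(x)=\cN_w(x)$ and $Q(x)=\cN_{w/2}(x)$. Any two nodes of $Q(x)$ are neighbors. Squares are parallel to the axes, and distances are in $l_\infty$ unless stated otherwise. The parameter $w$ is always large, and \emph{w.h.p.} means with probability tending to one as $w\to\infty$. Positive constants $c,C$ do not depend on $w$. With $H$ the binary entropy, we put
\[
\delta=|\tau-\tfrac12|,\qquad I=1-H(\tau).
\]

We use two standard facts. The first is Hoeffding's inequality~\cite{Hoe}: if the $X_i$ are independent and $X_i$ takes values in an interval of length $l_i$, then $P(\sum(X_i-\mathbb EX_i)\ge s)\le\exp(-2s^2/\sum l_i^2)$. The second is that, for fixed $0<\beta<1/2$, a sum of $N$ independent fair signs exceeds $2\beta N+O(1)$ with probability
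\begin{equation}\label{eq:binom}
2^{-(1-H(1/2+\beta))N+O(\log N)},\qquad (1-H(\tfrac12+\beta))\ln2=2\beta^2+\tfrac43\beta^4+\tfrac{32}{15}\beta^6+\cdots.
\end{equation}

\subsection{The Model}
\begin{definition}[Configuration and Field]
The nodes are the points of $(\mathbb Z/h\mathbb Z)^2$, where $\log h=\omega(w^2)$. The state of $x$ at time $t$ is $\sigma_t(x)=\pm1$, and the initial states are independent and uniform. We write $\sigma_t(Y)=\sum_{y\in Y}\sigma_t(y)$ and call $S_t(x)=\sigma_t(\cN(x))$ the \emph{field} at $x$.
\end{definition}

\begin{definition}[Stable and p-Stable Particles]
The particle at $x$ is \emph{stable} if at least $\lceil\tau N\rceil$ particles of $\cN(x)$ share its state. It is \emph{p-stable} if it is not stable but would be after a flip.
\end{definition}

Equivalently, $x$ is p-stable if and only if $\sigma_t(x)S_t(x)<-\theta$, where
\[
\theta=N-1-2\min\{\lceil\tau N\rceil-1,\ N+1-\lceil\tau N\rceil\}=2\delta N+O(1).
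\]
This lets us treat $\tau<1/2$ and $\tau>1/2$ together.

\begin{definition}[Affected Nodes]
A node $x$ is \emph{$+$affected} at time $t$ if $S_t(x)>\theta$, and \emph{$-$affected} if $S_t(x)<-\theta$. We write $T(x)\in[0,\infty]$ for the first time at which $x$ is $-$affected.
\end{definition}

\begin{definition}[Flipping Times]
Let $F$ be a distribution function with $F(0)=0$ and $\int\ee^{\gamma s}F(ds)<\infty$ for some $\gamma>0$. A particle that becomes p-stable draws an independent time with law $F$, and flips when that time has elapsed unless it has ceased to be p-stable in between. In the latter case the attempt is \emph{interrupted}, and the next attempt draws a new time.
\end{definition}

Our proof uses only that a particle must be p-stable to flip, together with the following property.
\begin{itemize}
\item[(C)] There are independent variables $t_x$ with law $F$, independent of $\sigma_0$, such that a particle $x$ that first becomes p-stable at time $s$ does not flip before $s+t_x$, and does flip at $s+t_x$ if it remains p-stable until then.
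\end{itemize}

\begin{lemma}\label{lem:clock}
The process can be constructed so that \textup{(C)} holds whenever $F$ is new better than used, meaning that $1-F(s+t)\le(1-F(s))(1-F(t))$ for all $s,t\ge0$. This includes the exponential law. For arbitrary $F$, \textup{(C)} holds if an interrupted clock is paused, or left to run out, instead of being redrawn.
\end{lemma}
\begin{proof}
For the last statement, let $t_x$ be the first time drawn by $x$. For the first, we use the usual hazard construction. The function $\Gamma=-\ln(1-F)$ is superadditive. Give each $x$ an independent unit exponential budget $\beta_x$. An attempt begun with budget $\beta$ receives the time $\inf\{s:\Gamma(s)\ge\beta\}$, and an interruption after time $a$ lowers the budget by $\Gamma(a)$. After the first flip, use fresh variables. By lack of memory, each attempt begins with a unit exponential budget independent of the past, so its time has law $F$. Let $t_x$ be the time received by the first attempt. If the first flip concludes attempts of lengths $a_1,\dots,a_n$, then $\Gamma(\sum a_i)\ge\sum\Gamma(a_i)\ge\beta_x$, and hence $\sum a_i\ge t_x$.
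\end{proof}

\begin{definition}[Size of the Monochromatic Ball]
$M_t$ is the largest cardinality of an $l_\infty$-ball that contains the origin and is monochromatic at time $t$. Its value in the final configuration, where no particle is p-stable, is $M$.
\end{definition}

\subsection{Main Results}
\begin{theorem}[Size Theorem]\label{thm:main}
Let $0<\delta\le1/80$ and assume \textup{(C)}. For every $\epsilon>0$, w.h.p.
\[
2^{(I-\epsilon)N}\le M_t\le2^{(1+3\delta)IN}\qquad\text{for all }t\ge2^{0.6IN}.
\]
In particular these bounds hold for $M$.
\end{theorem}

In terms of $\delta$, the exponents of~\cite{OF2} are
\[
a(\tau)=\bigl(2-(1+e(\tau))^2\bigr)I,\qquad b(\tau)=(1+e(\tau))^2I,\qquad e(\tau)=\frac{\sqrt{14\delta-12\delta^2}-3\delta}{4-6\delta},
\]
and $\tau^*\approx0.4878$ solves $5(1+e(\tau^*))^2=6$.

\begin{corollary}\label{cor:OF}
Assume \textup{(C)}. For all $\tau\in(\tau^*,1-\tau^*)\setminus\{1/2\}$ and $\epsilon>0$, w.h.p. $2^{(a(\tau)-\epsilon)N}\le M\le2^{(b(\tau)+\epsilon)N}$.
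\end{corollary}
\begin{proof}
Here $\delta<1/80$, so $e(\tau)\ge(\sqrt{13\delta}-3\delta)/4\ge2\delta$. Thus $a(\tau)\le I$ and $b(\tau)\ge(1+4\delta)I$.
\end{proof}

\begin{remark}\label{rem:gap}
If clocks are redrawn and $F$ is not new better than used, an interruption can make a particle flip sooner. Growth might then accelerate where the two states meet, and we cannot exclude this. The race in~\cite{OF2} is decided by comparison with a model that has one flipping time per particle, so it appears to need a property like (C) as well.
\end{remark}

\subsection{The Infinite Lattice Case}
The proof only looks at a ball of radius $\ee^{O(N)}$ around the origin. Theorem~\ref{thm:main} therefore holds for $M_t$ on $\mathbb Z^2$ whenever the process is defined there, as it is for Poisson clocks. Since $a(\tau)\ge0.8I$, this gives the infinite-lattice corollary of~\cite{OF2}, under (C).

\subsection{Proof Outline}
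A node that is affected at time zero is a \emph{defect}. One quadratic inequality determines the field around a defect well enough to give a dichotomy. Either the defect fills the block around it, and is a \emph{seed}, or it cannot affect anything outside that block.

Suppose next that each node $y$ becomes affected at time $p\cdot y/w$. At the moment when a node $x$ becomes affected, about $\frac N2\Phi(p)$ of its neighbors have flipped, for an explicit function $\Phi$. About $\delta N$ flips are needed, so fronts should satisfy $\Phi(p)=2\delta$. The set $\{\Phi\le2\delta\}$ turns out to be convex, and its support function measures travel time. We verify this, up to a factor $1\pm2\eta$, with one barrier in each direction.

Finally, when $\eta$ is small, the seed nearest to the origin is likely to be closer than all rivals by a factor $1+5\eta$. It then reaches the origin with an exponentially long lead, which is enough to build a large disc that never changes again.

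\section{Preliminary Results}\label{sec:prelim}
Every statement below also holds with the two states exchanged. Put
\[
J=\frac{\theta^2}{2N}=2\delta^2N+O(1),\qquad\kappa=(1+\delta)^2+2\delta^2,\qquad L_0=\ee^{(\kappa-\delta^2/2)J/2},\qquad\Lambda=\cN_{L_0}(0).
\]
Note that $\ee^J\le C\,2^{IN}$ by~\eqref{eq:binom}, and that $\kappa\le1.0255$.

\begin{definition}[Regular Node]
A node $x$ is \emph{regular} if every square $Y\subset\cN_{2N^5}(x)$ with at most $N$ nodes satisfies
\begin{equation}\label{eq:reg}
\bigl(\sigma_0(Y)-rS_0(x)\bigr)^2\le(\nu-r^2)\bigl(\kappa\theta^2-S_0(x)^2\bigr),\qquad r=\frac{|Y\cap\cN(x)|}N,\quad\nu=\frac{|Y|}N.
\end{equation}
In particular $S_0(x)^2\le\kappa\theta^2$ at a regular node.
\end{definition}

\begin{lemma}\label{lem:reg}
A node fails to be regular with probability at most $\ee^{-\kappa J+O(\log N)}$. W.h.p. every $x\in\Lambda$ is regular and has $t_x\le N^2$.
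\end{lemma}
\begin{proof}
The case $Y=\cN(x)$ of~\eqref{eq:reg} is trivial. Otherwise the vectors
\[
f_1=\frac{1_{\cN(x)}}{\sqrt N},\qquad f_2=\frac{1_Y-r1_{\cN(x)}}{\sqrt{(\nu-r^2)N}}
\]
are orthonormal, and~\eqref{eq:reg} says that $\langle f_1,\sigma_0\rangle^2+\langle f_2,\sigma_0\rangle^2\le2\kappa J$. The pair of inner products takes at most $(N+1)^2$ values. The value $(a_1,a_2)$ forces $\langle a_1f_1+a_2f_2,\sigma_0\rangle=a_1^2+a_2^2$, which has probability at most $\ee^{-(a_1^2+a_2^2)/2}$ by Hoeffding's inequality. There are polynomially many squares, so the first claim follows. The second is a union bound, using $P(t_x>N^2)\le C\ee^{-\gamma N^2}$.
\end{proof}

\begin{definition}[Defects and Seeds]
A \emph{$+$defect} is a node $x$ with $S_0(x)>\theta$. Its \emph{cascade} $A(x)$ is the limit of the increasing sequence
\[
A_0=\emptyset,\qquad A_{j+1}=\{y\in Q(x):\sigma_0(y)=-1,\ S_0(y)+2|A_j|>\theta\}.
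\]
The defect is a \emph{$+$seed} if $A(x)$ contains all the initially $-$ nodes of $Q(x)$. Defects and seeds of sign $-$ are defined symmetrically.
\end{definition}

\begin{lemma}\label{lem:seed}
Let $x$ be a regular $+$defect.
\begin{itemize}
\item[(a)] $S_0>0$ on $Q(x)$, and $|S_0|<7\theta/8$ on $\cN_{N^5}(x)\setminus Q(x)$. In particular there is no $-$defect within distance $N^5$ of $x$.
\item[(b)] If $2|A(x)|\ge\theta/8$, then $x$ is a seed.
\item[(c)] If $S_0(x)\ge(1+\delta)\theta$, then $x$ is a seed.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\xi=S_0(x)/\theta$ and $E=\sqrt{\kappa-\xi^2}$, so that $1<\xi\le1.013$ and $E\le0.16$. Inequality~\eqref{eq:reg} becomes
\begin{equation}\label{eq:profile}
|\sigma_0(Y)/\theta-r\xi|\le E\sqrt{\nu-r^2}.
\end{equation}
Take $Y=\cN(y)$. If $y\notin Q(x)$, then $r\le3/4+o(1)$, and $|S_0(y)|/\theta\le1.013r+0.16\sqrt{1-r^2}\le0.87$. If $\|y-x\|_\infty\le sw$ with $s\le1$, then $r\ge(1-s/2)^2\ge1-s$, so
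\begin{equation}\label{eq:inner}
S_0(y)/\theta\ge(1-s)\xi-E\sqrt{2s}.
\end{equation}
The right side is positive for $s=1/2$, which completes (a).

Now suppose that $A(x)$ contains all the initially $-$ nodes of $Y=\cN_j(x)$, where $j+1\le w/2$, and let $s=j/w$. Then $2|A(x)|\ge|Y|-\sigma_0(Y)$, and~\eqref{eq:profile} applies with $r=\nu=s^2+o(1)$. Together with~\eqref{eq:inner}, this shows that every $y\in\cN_{j+1}(x)$ satisfies
\[
\frac{S_0(y)+2|A(x)|}{\theta}-1\ge\varphi(s)-o(1),\qquad\varphi(s)=\Bigl(\frac1{2\delta}-\xi\Bigr)s^2-(\xi+E)s-E\sqrt{2s}+\xi-1.
\]
So if $\varphi\ge c$ on $[s,1/2]$, the cascade absorbs one ring after another and $x$ is a seed.

For (b), the right side of~\eqref{eq:inner} exceeds $7/8$ at $s=1/16$, so we may start from $j=\lfloor w/16\rfloor$. For $s\ge0.06$ we have
\[
\varphi(s)\ge38.9s^2-1.18s-0.23\sqrt s\ge0.01.
\]
For (c) we start from $j=0$. Here $E^2\le2\delta^2$, so $\xi+E\le1.031$ and $E\sqrt{2s}\le2\delta\sqrt s\le s/8+8\delta^2\le s/8+\delta/10$. Hence, for all $s\ge0$,
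\[
\varphi(s)\ge0.48s^2/\delta-1.16s+0.9\delta\ge0.19\delta.\qedhere
\]
\end{proof}

For the rest of this section we work on the event of Lemma~\ref{lem:reg}, and all the neighborhoods mentioned lie in $\Lambda$. We record two consequences of (C). An initially $+$ particle $z$ first becomes p-stable at time $T(z)$, so
\begin{equation}\label{eq:field}
S_t(y)\ge S_0(y)-2\,\#\{z\in\cN(y):\sigma_0(z)=+1,\ T(z)+t_z\le t\}.
\end{equation}
Also, if $T>t$ on $\cN(y)$, then the states in $\cN(y)$ only increase up to time $t$. If in addition $y$ is $+$affected at a time $s$, then it is in state $+$ throughout $[s+t_y,t]$.

The next lemma says that, away from seeds, activity always comes from earlier activity nearby. Let $Z$ be the set of nodes within distance $w$ of a $-$defect.

\begin{lemma}\label{lem:pred}
Suppose that $z\notin Z$, that $T(z)<\infty$, and that $\cN_{2w}(z)$ contains no $-$seed. Then some $y\in\cN_{5w}(z)\setminus Z$ has $T(y)<T(z)$.
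\end{lemma}
\begin{proof}
If $\cN_{2w}(z)$ contains no $-$defect, then $\cN(z)$ misses $Z$, and~\eqref{eq:field} provides $y\in\cN(z)$.

Otherwise let $x\in\cN_{2w}(z)$ be a $-$defect. It is not a seed, so $2|A(x)|<\theta/8$. By Lemma~\ref{lem:seed}(a), the annulus $\cN_{3w}(x)\setminus\cN_{2w}(x)$ misses $Z$. It suffices to find $y$ in this annulus, so suppose that $T\ge T(z)$ on all of it. Let
\[
W=\{y\in Q(x):S_0(y)-2|A(x)|<-\theta\}.
\]
The initially $+$ nodes of $W$ are those of $A(x)$, and $z\notin W$ because $W\subset Z$. Choose $y\in\cN_{2w}(x)\setminus W$ with the least value of $T$; then $T(y)\le T(z)$. Every node of $\cN(y)$ with a smaller value of $T$ lies in $W$, so~\eqref{eq:field} gives $S_{T(y)}(y)\ge S_0(y)-2|A(x)|$. This is at least $-\theta$, by the definition of $W$ if $y\in Q(x)$ and by Lemma~\ref{lem:seed}(a) otherwise. That contradicts the definition of $T(y)$.
\end{proof}

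Without opposition, seeds and monochromatic blocks grow at least slowly.

\begin{lemma}\label{lem:slow}
\begin{itemize}
\item[(a)] If $T>t$ on $\cN(y)$, and a square of side $\lfloor w/2\rfloor$ in $\cN(y)$ is all $+$ at time $t$, then $y$ is $+$affected at time $t$.
\item[(b)] If $Q(x)$ is all $+$ at time $t$, and $T>t+\rho N^2$ on $\cN_{\rho+w}(x)$, then $\cN_\rho(x)$ is all $+$ at time $t+\rho N^2$.
\item[(c)] If $x$ is a $+$seed and $T>N^3$ on $\cN_{2w}(x)$, then $Q(x)$ is all $+$ at time $N^3$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Call the square $Y$, and apply~\eqref{eq:reg} at $y$ with $r=\nu=1/16+o(1)$. It gives
\[
S_0(y)-\sigma_0(Y)\ge-(1-\nu+\sqrt\nu)\sqrt\kappa\,\theta\ge-1.21\theta.
\]
Hence $S_t(y)\ge S_0(y)+|Y|-\sigma_0(Y)\ge N/16-1.21\theta-o(N)>\theta$, since $\theta\le N/40+O(1)$.

(b) For $j\ge\lfloor w/2\rfloor$, the neighborhood of each node of $\cN_{j+1}(x)$ contains a square of side $\lfloor w/2\rfloor$ lying in $\cN_j(x)$. By (a), each new ring takes time at most $N^2$.

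(c) By induction $A_j$ is all $+$ at time $jN^2$, and $A_N=A(x)$.
\end{proof}

\begin{lemma}[Firewall]\label{lem:disc}
A Euclidean disc of radius $\rho\ge N$ that is all $+$ at some time stays all $+$ forever.
\end{lemma}
\begin{proof}
Center the disc at $0$. It suffices to show that no node $y$ of the disc is $-$affected while the disc is all $+$. This is clear if $\|y\|_2\le\rho-2w$. Otherwise $\|y\|_2\ge2w^2$, so only $O(w)$ vectors $u\in\cN(0)$ have $|y\cdot u|<w^2$. Half of the others have $y\cdot u\le-w^2$, and for these $\|y+u\|_2\le\|y\|_2$. The field at $y$ is therefore at least $-O(w)$, which exceeds $-\theta$.
\end{proof}

\section{The Speed Bounds}\label{sec:speed}

\subsection{The Norm}
Let $U$ be uniform on $[-1,1]^2$, and define
\[
\Phi(p)=\mathbb E\,F(p\cdot U),\qquad K=\{p\in\mathbb R^2:\Phi(p)\le2\delta\}.
\]
Thus $\Phi(p)=P(t_0\le p\cdot U)$, with $t_0$ of law $F$ and independent of $U$. It follows that $\Phi$ is even and continuous, and that $\Phi(0)=0$. Along each ray $\Phi$ increases to $1/2$, strictly once it is positive. Hence $\Phi<2\delta$ on $\lambda K$ for $0\le\lambda<1$.

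\begin{lemma}\label{lem:convex}
$K$ is convex.
\end{lemma}
\begin{proof}
For $s\ge0$ let $G(s)=\int_0^s(s-a)F(a)\,da$ and $\psi(s)=G(s)-2\delta s^2$. Put $\alpha=|p_1+p_2|$ and $\beta=|p_1-p_2|$. When $p_1p_2\ne0$, integrating twice gives
\begin{equation}\label{eq:chord}
\Phi(p)-2\delta=\frac{\psi(\alpha)-\psi(\beta)}{\alpha^2-\beta^2}.
\end{equation}
The function $\psi''=F-4\delta$ is nondecreasing, negative near $0$ and eventually positive. Since $\psi'(0)=0$, there is $s_0>0$ with $\psi'<0$ on $(0,s_0)$ and $\psi'>0$ on $(s_0,\infty)$. Let
\[
V=\psi-\psi(s_0),\qquad q(s)=\operatorname{sign}(s-s_0)\sqrt{V(s)}.
\]
Then $q$ is continuous and strictly increasing. We claim that it is convex.

We have $\psi'(s)^2=2\int_{s_0}^s\psi'\psi''$ and $V(s)=\int_{s_0}^s\psi'$. As $\psi''$ is nondecreasing, $2\psi''V-\psi'^2$ is nonnegative to the right of $s_0$ and nonpositive to the left. So on both sides of $s_0$, almost everywhere,
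\[
(4q'^2)'=\Bigl(\frac{\psi'^2}V\Bigr)'=\frac{\psi'\,(2\psi''V-\psi'^2)}{V^2}\ge0.
\]
At $s_0$ the left and right limits of $4q'^2$ are $2\psi''(s_0-)\le2\psi''(s_0+)$. This proves the claim.

Since $\psi(\alpha)-\psi(\beta)=q(\alpha)^2-q(\beta)^2$, the quantity~\eqref{eq:chord} has the sign of $q(\alpha)+q(\beta)$. Off the axes, $K$ therefore coincides with the convex set
\[
\{p:\ q(|p_1+p_2|)+q(|p_1-p_2|)\le0\}.
\]
Each of the two sets is the closure of its part off the axes, so they are equal.
\end{proof}

The set $K$ contains a neighborhood of $0$ and no ray, so it is a symmetric convex body. Fix $\eta\in(0,1/20]$, and choose a symmetric, strictly convex body $K'$ with $K\subset K'\subset(1+\eta)K$. By compactness,
\begin{equation}\label{eq:slack}
\Phi((1-\eta)p)\le2\delta-c,\qquad\Phi((1+\eta)p)\ge2\delta+c\qquad\text{for all }p\in\partial K'.
\end{equation}
Define
\[
d(v)=\max_{p\in K'}\frac{p\cdot v}w,\qquad B_r(x)=\{y:d(y-x)\le r\},\qquad R=N^4.
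\]
The norm $d(v)$ is comparable to $\|v\|_\infty/w$, with constants independent of $\eta$. Fix a constant $c_0$ such that $d(v)\le c_0$ whenever $\|v\|_\infty\le10w$. Because $K'$ is strictly convex, its support function is $C^1$ away from the origin, with gradient $p(v)\in\partial K'$ depending only on the direction of $v$. Consequently
\begin{equation}\label{eq:taylor}
d(v+u)-d(v)=p(v)\cdot u/w+o(1)\qquad\text{uniformly in }d(v)\ge w,\ u\in\cN(0).
\end{equation}

\subsection{Good and Bad Nodes}
\begin{definition}[Good Node]
A node $y$ is \emph{good} if, for both signs $\varsigma$ and all $v\in\mathbb Z^2$ with $w\le d(v)\le2R$,
\begin{align}
\#\{u\in\cN(0):\sigma_0(y+u)=\varsigma,\ t_{y+u}\le(1-\eta)(d(v+u)-d(v))\}&<\tfrac12(\theta-|S_0(y)|),\label{eq:good1}\\
\#\{u\in\cN(0):\sigma_0(y+u)=\varsigma,\ t_{y+u}\le(1+\eta)(d(v)-d(v+u))\}&>\tfrac12(\theta+|S_0(y)|).\label{eq:good2}
\end{align}
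Otherwise it is \emph{bad}. By~\eqref{eq:good1}, every defect is bad.
\end{definition}

The \emph{exceptional radii} around $x$ form the set
\[
\cE_x=[0,w+c_0]\ \cup\bigcup_{z\in B_{2R}(x)\text{ bad}}[\,d(z-x)-c_0,\ d(z-x)+c_0\,].
\]

\begin{lemma}\label{lem:bad}
W.h.p. $\Leb(\cE_x)\le2w$ for all $x\in\Lambda$, where $\Leb$ is Lebesgue measure.
\end{lemma}
\begin{proof}
The left sides of~\eqref{eq:good1} and~\eqref{eq:good2} are sums of $N$ independent indicators. By~\eqref{eq:taylor} their means are $\frac N2(\Phi((1\mp\eta)p(v))+o(1))$. This is uniform in $v$, since $F$ is monotone and $\partial K'$ is a compact set avoiding $0$. By~\eqref{eq:slack}, the first mean is at most $\theta/2-cN$ and the second is at least $\theta/2+cN$. Applying Hoeffding's inequality to these sums and to $S_0(y)$, and summing over the polynomially many $v$, we get $P(y\text{ is bad})\le\ee^{-cN}$.

Nodes more than $2w$ apart are bad independently. For a large constant $k$, the probability that some $B_{2R}(x)$ with $x\in\Lambda$ contains $k$ bad nodes at mutual distances above $2w$ is thus at most $|\Lambda|(N^C\ee^{-cN})^k=o(1)$. If this does not happen, the bad nodes of each $B_{2R}(x)$ are covered by $k$ squares of radius $2w$. Each square contributes at most $4c_0$ to $\Leb(\cE_x)$.
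\end{proof}

\subsection{The Bounds}
We now work on the events of Lemmas~\ref{lem:reg} and~\ref{lem:bad}. Both proofs compare the process with a radial barrier. On the exceptional radii the first barrier is flat and the second is very steep.

\begin{proposition}[Growth Is Not Too Fast]\label{prop:fast}
If $x\notin Z$, and $B_\rho(x)\subset\Lambda$ contains no $-$seed, then $T(x)\ge(1-2\eta)(\rho-2R)$.
\end{proposition}
\begin{proof}
It suffices to prove the following step: if $x\notin Z$, if $B_{2R}(x)\subset\Lambda$ contains no $-$seed, and if $T\ge t$ on $B_R(x)\setminus Z$, then $T(x)\ge t+(1-2\eta)R$. Indeed, induction on $j$ then gives $T(x)\ge j(1-2\eta)R$ whenever $x\notin Z$ and $B_{(j+1)R}(x)\subset\Lambda$ has no $-$seed.

For $y\in B_R(x)$ let
\[
g(y)=t+(1-\eta)\Leb\bigl([\,d(y-x),\,R-c_0\,]\setminus\cE_x\bigr),
\]
where a reversed interval is empty. Since $g(x)\ge t+(1-2\eta)R$, it is enough to show that $T\ge g$ on $B_R(x)\setminus Z$. Suppose not, and let $y$ be a counterexample with the least $T(y)$. Then $g(y)>t$, so $d(y-x)<R-c_0$ and $\cN_{5w}(y)\subset B_R(x)$.

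If $d(y-x)\le w$, or if $\cN_{5w}(y)$ contains a bad node, then $g$ is constant on $\cN_{5w}(y)$. Lemma~\ref{lem:pred} then gives a counterexample with a smaller value of $T$, a contradiction.

Otherwise $y$ is good and $\cN(y)$ misses $Z$. Any $z\in\cN(y)$ with $T(z)+t_z\le T(y)$ has $T(z)\ge g(z)$ by minimality. Hence $0<t_z<g(y)-g(z)$, which forces
\[
t_z\le(1-\eta)\bigl(d(z-x)-d(y-x)\bigr).
\]
Now~\eqref{eq:field} and~\eqref{eq:good1}, with $v=y-x$, give $S_{T(y)}(y)>-\theta$, again a contradiction.
\end{proof}

\begin{proposition}[Growth Is Not Too Slow]\label{prop:slow}
Suppose that $Q(x)$ is all $+$ at time $t$, and that $T>t+(1+2\eta)R$ on $B_{2R}(x)\subset\Lambda$. Then, for each $x'\in B_{R+1}(x)$, the block $Q(x')$ is all $+$ at time $t+(1+2\eta)R$.
\end{proposition}
\begin{proof}
The set $B_{w+c_0}(x)$ has $l_\infty$-radius $O(N)$. By Lemma~\ref{lem:slow}(b) it is all $+$ at a time $t'=t+O(N^3)$. For $y\in B_{R+1+c_0}(x)$ let
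\[
g(y)=t'+(1+\eta)\,d(y-x)+N^3\Leb\bigl([0,d(y-x)]\cap\cE_x\bigr).
\]
As $wN^3=o(R)$, we have $g(y)+N^2\le t+(1+2\eta)R$. It is therefore enough to show that each such $y$ is $+$affected at time $g(y)$.

We use induction on $d(y-x)$. If $d(y-x)\le w$, then $\cN(y)$ is all $+$ from time $t'$. So let $d(y-x)>w$. By induction, a node $z\in\cN(y)$ is in state $+$ at time $g(y)$ whenever $t_z\le g(y)-g(z)$.

If $y$ is good, this applies to all the nodes counted in~\eqref{eq:good2} with $v=y-x$ and $\varsigma=-1$. Hence $S_{g(y)}(y)>\theta$.

If $y$ is bad, consider the square of side $\lfloor w/2\rfloor$ in the corner of $\cN(y)$ that lies in the direction of $-p(y-x)$. By~\eqref{eq:taylor}, its nodes $z$ have $d(z-x)\le d(y-x)-c$. Also $[d(z-x),d(y-x)]\subset\cE_x$, so $g(y)-g(z)\ge cN^3\ge t_z$. The square is thus all $+$ at time $g(y)$, and Lemma~\ref{lem:slow}(a) applies.
\end{proof}

\section{Proof of the Size Theorem}\label{sec:proof}
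We may assume $\epsilon<I$. Tile the region around the origin by $w\times w$ cells. Let $\lambda$ be the probability that a given cell contains a $+$seed, and let $L=\lambda^{-1/2}$. Whether $x$ is a seed depends only on the initial states in $\cN_{2w}(x)$. Cells more than $4w$ apart therefore contain seeds independently.

By~\eqref{eq:binom}, a node is a defect with probability $2^{-IN+O(\log N)}$. The same formula with $\beta=\delta(1+\delta)$ gives
\[
P\bigl(S_0(x)\ge(1+\delta)\theta\bigr)\ge\ee^{-((1+\delta)^2+0.8\delta^2)J}.
\]
With Lemmas~\ref{lem:reg} and~\ref{lem:seed}(c), this yields $\lambda\ge\ee^{-(\kappa-\delta^2)J}$. Altogether,
\begin{equation}\label{eq:L}
2^{IN/2-O(\log N)}\le L\le\ee^{-\delta^2J/4}L_0,\qquad L_0\le2^{0.52IN}.
\end{equation}
Set $m=\eta^{-1/8}$ and $\rho=\lceil2^{(I-\epsilon)N/2}\rceil$. By~\eqref{eq:L}, $B_{2mL}(0)\subset\Lambda$, and both $R$ and $\rho N^2$ are $o(L)$.

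\begin{lemma}\label{lem:race}
With probability at least $1-C\sqrt\eta-o(1)$, where $C$ does not depend on $\eta$, there is a seed $x$ such that, with $D=d(x)$:
\begin{itemize}
\item[(i)] $\eta L\le D\le mL$;
\item[(ii)] $B_{(1+5\eta)D}(0)$ contains no seed of the opposite sign;
\item[(iii)] no defect of the opposite sign is within $d$-distance $3R$ of the segment $[0,x]$;
\item[(iv)] $\cN_{2\rho}(0)$ contains no defect.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x$ be a seed that minimizes $d$. The ball $B_{mL}(0)$ contains $cm^2L^2$ cells at mutual distances above $4w$, and $B_{\eta L}(0)$ meets $O(\eta^2L^2)$ cells. So (i) fails with probability at most $\ee^{-cm^2}+C\eta^2$.

Assume (i) and the event of Lemma~\ref{lem:reg}. By Lemma~\ref{lem:seed}(a), a seed or defect violating (ii) or (iii) is more than $N^5$ away from $x$. We may therefore use independence in a union bound. There are $O(m^2L^2)$ choices for the cell of $x$.

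Given that cell, a seed violating (ii) lies in an annulus of $d$-radius $O(mL)$ and $d$-width $O(\eta mL)$, which meets $O(\eta m^2L^2)$ cells. So (ii) fails with probability $O(\eta m^4L^4\lambda^2)=O(\sqrt\eta)$.

A defect violating (iii) has $O(mLRN)$ possible positions. So (iii) fails with probability at most $Cm^3LRN\,2^{-IN+O(\log N)}$, which is $o(1)$ by~\eqref{eq:L}. Finally, (iv) fails with probability at most $2^{-\epsilon N+O(\log N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the events of Lemmas~\ref{lem:reg} and~\ref{lem:bad}.

\smallskip\noindent\emph{Lower bound.}
Take $x$ and $D$ from Lemma~\ref{lem:race}, and say that $x$ is a $+$seed. Let $n=\lceil D/R\rceil$. Divide the segment from $x$ to $0$ into $n$ equal parts, and round the division points to nodes $x=x_0,x_1,\dots,x_n=0$. Then
\[
d(x_{i+1}-x_i)\le R+1,\qquad d(x_i)\le D-iR+R+1.
\]
Put $s_i=N^3+i(1+2\eta)R$.

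Let $y\in B_{2R}(x_i)$. By (iii), $y\notin Z$. By (ii), there is no $-$seed within $d$-distance $5\eta D+iR-4R$ of $y$. Since $iR\le D+R$ and $\eta\le1/20$, Proposition~\ref{prop:fast} gives
\[
T(y)\ge(1-2\eta)(5\eta D+iR-6R)\ge iR+2.5\eta D-O(R).
\]
On the other hand, $s_{i+1}\le iR+2\eta D+O(R)$. As $R=o(D)$, we conclude that $T>s_{i+1}$ on $B_{2R}(x_i)$. Lemma~\ref{lem:slow}(c) and repeated use of Proposition~\ref{prop:slow} now show that $Q(x_i)$ is all $+$ at time $s_i$, for every $i$. In particular $Q(0)$ is all $+$ at time $s_n\le(1+2\eta)D+O(R)$.

Next let $y\in\cN_{\rho+w}(0)$. By (iv), $y\notin Z$. Since $\rho N^2=o(D)$, (ii) and Proposition~\ref{prop:fast} give
\[
T(y)\ge(1-2\eta)(1+5\eta)D-o(D)\ge(1+2.5\eta)D-o(D)>s_n+\rho N^2.
\]
By Lemma~\ref{lem:slow}(b), $\cN_\rho(0)$ is all $+$ at time $s_n+\rho N^2$, which is below $2^{0.6IN}$ by~\eqref{eq:L}. By Lemma~\ref{lem:disc}, the inscribed disc stays all $+$. That disc contains $\cN_{\rho/\sqrt2}(0)$, so from then on $M_t\ge\rho^2\ge2^{(I-\epsilon)N}$.

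The lower bound thus fails with probability at most $C\sqrt\eta+o(1)$. Letting $w\to\infty$ and then $\eta\to0$ shows that it holds w.h.p.

\smallskip\noindent\emph{Upper bound.}
Consider the four squares of side $L_0/2$ that have a corner at the origin. By~\eqref{eq:L}, $\lambda L_0^2/w^2\to\infty$, so w.h.p. each of them contains seeds of both signs. Let $x$ be one of these seeds, say of sign $+$. No $-$defect lies within distance $N^5$ of $x$, so Proposition~\ref{prop:fast} gives $T\ge(1-2\eta)R>2N^3$ on $\cN_{2N}(x)$. By Lemma~\ref{lem:slow}(c) and (b), $\cN_N(x)$ is all $+$ at time $2N^3$. By Lemma~\ref{lem:disc}, $x$ is in state $+$ forever after.

Hence none of the four squares is monochromatic after time $2N^3$. Any ball of side at least $L_0+1$ that contains the origin contains one of them. Therefore, for $t\ge2N^3$,
\[
M_t\le(L_0+1)^2\le\ee^{\kappa J}\le2^{(1+3\delta)IN}.\qedhere
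\]
\end{proof}

\section{Conclusions and Future Directions}
The Size Theorem needs the speed of growth only to first order, and for large neighborhoods that speed is explicit. The resulting bounds determine $N^{-1}\log_2M$ up to a factor $1+3\delta$. We leave open the exact exponent, a rate of convergence, and whether the method reaches the wider interval of~\cite{OF3}. For redrawn clocks whose law is not new better than used, what is missing is a proof that interruptions cannot speed up growth along the boundary between the two states.

\end{document}
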